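\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defs}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Lk}{\mathcal{L}_{\kappa^+,\kappa}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}

\title{A corrected axiomatization and a short completeness proof for intuitionistic logic over $\mathcal{L}_{\kappa^+,\kappa}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every infinite cardinal $\kappa$ with $\kappa^{<\kappa}=\kappa$ we give a short proof that intuitionistic first-order logic over $\Lk$, axiomatized by the usual rules and one transfinite form of cut, is sound and complete for Kripke models. The disjunction and existence properties follow. Esp\'indola stated such a completeness theorem for weakly compact $\kappa$ and a different system. We show that his system is incomplete for every uncountable $\kappa$ with $\kappa^{<\kappa}=\kappa$, so the statement cannot be proved without changing the rules. It remains incomplete after adding all sound lattice rules with at most $\kappa$ premises.
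\end{abstract}

\noindent $\mathbf{Keywords:}$ infinitary intuitionistic logic, Kripke models, completeness, cut rule

\section{Introduction}

Complete systems for classical logic with uncountable conjunctions go back to Maehara and Takeuti \cite{mt} and to Karp \cite{karp}. On the intuitionistic side, Nadel \cite{nadel} proved Kripke completeness for countable conjunctions and disjunctions, and Esp\'indola \cite{esp19} treated $\mathcal{L}_{\kappa,\kappa}$ under large cardinal hypotheses. In \cite{esp} Esp\'indola proposed a system for $\Lk$, which we call $\E$. It adds to the usual rules a small distributivity axiom, a dual distributivity rule and a transfinite transitivity rule. The main theorem of that paper, \cite[Theorem 2.2.4]{esp}, asserts that for weakly compact $\kappa$ the system $\E$ is Kripke complete for theories with at most $\kappa$ axioms. The argument passes through infinitary versions of Priestley duality, the Baire category theorem and the Rasiowa--Sikorski lemma.

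We do not prove that theorem for $\E$, because \emph{it is false for every uncountable weakly compact cardinal}. Theorem \ref{chain} exhibits a propositional theory with $\kappa$ axioms which is consistent in $\E$ and has no Kripke model. As far as we know, this has not been noticed before. The case $\kappa=\omega$, for which \cite{esp} refers to Nadel, is not affected.

What we prove instead is the same statement for a corrected system, in which one rule, transfinite cut, replaces the three additional principles of $\E$ (Theorem \ref{main}). Weak compactness is not needed: it suffices that $\kappa^{<\kappa}=\kappa$. The proof consists of one extension lemma and the construction of a term model, with no lattice theory or topology. The correction has a price. The new rule has $2^\kappa$ premises, and these may contain $\kappa$ free variables, which do the work of Henkin constants. Theorem \ref{club} accounts for the number of premises: no sound rules about conjunction and disjunction with at most $\kappa$ premises can repair $\E$.

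Several ideas are borrowed. Cutting on all partitions of a set of formulas is the generalized cut of classical infinitary proof theory (see \cite{mt} and \cite[Chapter 4]{takeuti}) and the ``cut for sets'' of \cite{ss}. Arranging witnesses along a tree comes from Esp\'indola's transitivity rule, and the Kripke model is built on the pattern of the finitary proof in \cite{dvd}. The first counterexample uses a linear order of the kind constructed by Hausdorff \cite{hausdorff}; the idea of testing these rules on a chain appears in \cite{esp19}, for $[0,1]$. The second rests on the reason why no Borel set separates the club filter from the nonstationary ideal \cite{sv,hs}.

We begin by describing the system. Section \ref{sec:comp} contains the completeness proof and Section \ref{sec:inc} the two counterexamples. Neither section relies on a result of \cite{esp}.

\subsection{Infinitary first-order systems}

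Throughout, $\kappa$ is an infinite cardinal with $\kappa^{<\kappa}=\kappa$; in particular it is regular. The signature has at most $\kappa$ sorts and symbols, and all arities are less than $\kappa$. Sorts may be interpreted by empty sets. There are $\kappa^+$ variables of each sort. Formulas are built from atomic ones by implication, by conjunctions and disjunctions of at most $\kappa$ formulas, and by quantification over blocks of fewer than $\kappa$ variables. The empty conjunction and disjunction are $\top$ and $\bot$. We identify formulas that differ only in the names of bound variables.

A \emph{context} is a set of at most $\kappa$ variables, and a term or formula is \emph{in context} $\bx$ if its free variables lie in $\bx$. A \emph{sequent} $\phi\vdash_\bx\psi$ consists of two formulas in context $\bx$. It is a sequent \emph{of $\Lk$} if $|\bx|<\kappa$, and a \emph{theory} is a set of sequents of $\Lk$. Contexts of size $\kappa$ are needed only inside derivations. We write $\bx\by$ for a disjoint union of contexts, and $|f|$ for the length of a sequence $f$.

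\begin{defs}\label{system}
The system has the following axioms and rules, where families of formulas have size at most $\kappa$ and ``iff'' denotes a rule that may be used in both directions.
\begin{enumerate}
\item Structural rules: $\phi\vdash_\bx\phi$. From $\phi\vdash_\bx\psi$ and $\psi\vdash_\bx\theta$ infer $\phi\vdash_\bx\theta$. From $\phi\vdash_\bx\psi$ infer $\phi[\bt/\bx]\vdash_\bz\psi[\bt/\bx]$, for terms $\bt$ in context $\bz$.
\item Equality: $\top\vdash_x x=x$ and $(\bx=\by)\wedge\phi[\bx/\bv]\vdash_\bz\phi[\by/\bv]$.
\item Conjunction: $\bigwedge_i\phi_i\vdash_\bx\phi_j$. From all $\psi\vdash_\bx\phi_i$ infer $\psi\vdash_\bx\bigwedge_i\phi_i$.
\item Disjunction: $\phi_j\vdash_\bx\bigvee_i\phi_i$. From all $\phi_i\vdash_\bx\psi$ infer $\bigvee_i\phi_i\vdash_\bx\psi$.
\item Implication: $\phi\wedge\eta\vdash_\bx\theta$ iff $\phi\vdash_\bx\eta\to\theta$.
\item Existential rule: $\theta\vdash_{\bx\by}\psi$ iff $\exists\by\,\theta\vdash_\bx\psi$, for $\psi$ in context $\bx$.
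\item Universal rule: $\phi\vdash_{\bx\by}\theta$ iff $\phi\vdash_\bx\forall\by\,\theta$, for $\phi$ in context $\bx$.
\item Transfinite cut: let $\phi,\psi$ be in context $\bx$. For each $f\in2^{<\kappa}$ let a formula $\theta_f$ and a possibly empty block $\by_f$ of fewer than $\kappa$ variables be given. For $f\in2^{\le\kappa}$ put
\[
\bx_f=\bx\cup\bigcup\{\by_{f|\alpha}:\alpha<|f|,\ f(\alpha)=1\}.
\]
Provided that each $\by_f$ is disjoint from $\bx_f$ and each $\theta_f$ is in context $\bx_f\by_f$, we have the rule
\[
\frac{\displaystyle
\phi\wedge\bigwedge_{b(\alpha)=1}\theta_{b|\alpha}\ \vdash_{\bx_b}\ \psi\vee\bigvee_{b(\alpha)=0}\exists\by_{b|\alpha}\,\theta_{b|\alpha}
\qquad(\text{for all }b\in2^\kappa)}
{\phi\vdash_\bx\psi}.
\]
\end{enumerate}
\end{defs}

Items 1--7 are the usual rules, as in \cite{esp}. Rule 8 is an argument by cases on $\kappa$ successive questions. At $f$ we ask whether $\exists\by_f\,\theta_f$ holds, and if it does we name witnesses $\by_f$, which later questions may mention. The rule has no side condition about bars.

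A \emph{Kripke model} consists of a nonempty poset of nodes, a structure at each node, and a functorial family of homomorphisms along the order. Atomic formulas, $\bigwedge$, $\bigvee$ and $\exists$ are evaluated at the current node, while $\to$ and $\forall$ range over that node and all later ones. A sequent $\phi\vdash_\bx\psi$ is \emph{valid} in the model if, at every node, every assignment to $\bx$ that forces $\phi$ also forces $\psi$.

\section{Completeness of intuitionistic logic over $\Lk$ for $\kappa^{<\kappa}=\kappa$}\label{sec:comp}

Fix a theory $\T$ with at most $\kappa$ axioms and a sequent $\phi_0\vdash_{\bx_0}\psi_0$ of $\Lk$. When we assert $\phi\vdash_\bx\psi$ in this section we mean that it is derivable from $\T$, and $\phi\nvdash_\bx\psi$ means that it is not.

\subsection{Prime formulas}

Let $S$ be the set of subformulas of $\phi_0$, $\psi_0$ and the axioms of $\T$. It has at most $\kappa$ members, each with fewer than $\kappa$ free variables. For a context $\bz$, let $F(\bz)$ be the set of formulas obtained from members of $S$ by substituting terms in context $\bz$ for all the free variables. Since $\kappa$ is regular and $\kappa^{<\kappa}=\kappa$, we have $|F(\bz)|\le\kappa$, and each member of $F(\bz)$ has fewer than $\kappa$ free variables. The set $F(\bz)$ grows with $\bz$. It contains the components of its conjunctions, disjunctions and implications, and along with $\exists\by\,\theta$ or $\forall\by\,\theta$ it contains $\theta[\bt/\by]$ for all terms $\bt$ in context $\bz$.

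\begin{defs}
A formula $\pi$ in context $\bz$ is \emph{prime over $\bz$} if:
\begin{enumerate}
\item[(a)] whenever $\bigvee_i\eta_i\in F(\bz)$ and $\pi\vdash_\bz\bigvee_i\eta_i$, there is $i$ with $\pi\vdash_\bz\eta_i$;
\item[(b)] whenever $\exists\by\,\theta\in F(\bz)$ and $\pi\vdash_\bz\exists\by\,\theta$, there are terms $\bt$ in context $\bz$ with $\pi\vdash_\bz\theta[\bt/\by]$.
\end{enumerate}
\end{defs}

\begin{lemma}\label{ext}
If $\phi\nvdash_\bx\psi$, there are a context $\bz\supseteq\bx$ and a formula $\pi$, prime over $\bz$, such that $\pi\vdash_\bz\phi$ and $\pi\nvdash_\bz\psi$.
\end{lemma}

\begin{proof}
Let $\bv$ consist of $\kappa$ new variables of each sort. List $F(\bx\bv)$ as $(\chi_\alpha)_{\alpha<\kappa}$, with each formula occurring $\kappa$ times. We define $\by_f\subseteq\bv$ and $\theta_f$ by recursion on $\alpha=|f|$. If $\chi_\alpha$ is in context $\bx_f$, write
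\[
\chi_\alpha=\exists\by_f\,\theta_f\qquad\text{with }\by_f\subseteq\bv\setminus\bx_f,
\]
where $\by_f$ is empty and $\theta_f=\chi_\alpha$ if $\chi_\alpha$ is not existential. The bound variables can be renamed in this way because $|\bx_f\cap\bv|<\kappa$. If $\chi_\alpha$ is not in context $\bx_f$, let $\by_f$ be empty and $\theta_f=\top$.

The conclusion of the resulting instance of transfinite cut is not derivable, so neither is the premise for some $b\in2^\kappa$. Write that premise as $\pi\vdash_\bz\rho$, with $\bz=\bx_b$. Then $\pi\vdash_\bz\phi$, and $\pi\nvdash_\bz\psi$ because $\psi\vdash_\bz\rho$.

Let $\chi\in F(\bz)$. Having fewer than $\kappa$ free variables, $\chi$ is in context $\bx_{b|\alpha}$ for all sufficiently large $\alpha<\kappa$. Hence $\chi=\exists\by_{b|\alpha}\,\theta_{b|\alpha}$ for some $\alpha$, and there are two cases:
\begin{itemize}
\item $b(\alpha)=1$. Then $\by_{b|\alpha}\subseteq\bz$ and $\pi\vdash_\bz\theta_{b|\alpha}$, so $\pi\vdash_\bz\chi$.
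\item $b(\alpha)=0$. Then $\chi\vdash_\bz\rho$, so $\pi\nvdash_\bz\chi$.
\end{itemize}
An existential formula entailed by $\pi$ falls under the first case, which gives (b). If $\pi$ entails none of the $\eta_i$, they all fall under the second case. Then $\bigvee_i\eta_i\vdash_\bz\rho$, and so $\pi\nvdash_\bz\bigvee_i\eta_i$. This gives (a).
\end{proof}

\subsection{Completeness with respect to Kripke models}

\begin{thm}\label{main}
Let $\kappa^{<\kappa}=\kappa$ and let $\T$ be a theory with at most $\kappa$ axioms. A sequent $\phi_0\vdash_{\bx_0}\psi_0$ of $\Lk$ is derivable from $\T$ in the system of Definition \ref{system} if and only if it is valid in every Kripke model of $\T$. It suffices to consider models on trees of height at most $\omega$ with at most $\kappa$ nodes, whose structures have size at most $\kappa$.
\end{thm}

\begin{proof}
\emph{Soundness.} Rules 1--7 preserve validity as in the finitary case. Suppose the premises of rule 8 are valid, and a node $w$ forces $\phi$ under an assignment to $\bx$. We define $b\in2^\kappa$ and extend the assignment by recursion, so that at stage $\alpha$ it is defined on $\bx_{b|\alpha}$. If $w$ forces $\exists\by_{b|\alpha}\,\theta_{b|\alpha}$, put $b(\alpha)=1$ and assign witnesses to $\by_{b|\alpha}$. Otherwise put $b(\alpha)=0$. At the end $w$ forces the left side of the premise for $b$, and none of the formulas $\exists\by_{b|\alpha}\,\theta_{b|\alpha}$ on its right side. So $w$ forces $\psi$.

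\emph{Completeness.} Suppose $\phi_0\nvdash_{\bx_0}\psi_0$. We build a tree whose nodes are labelled by pairs $(\bz,\pi)$ with $\pi$ prime over $\bz$. The root comes from applying Lemma \ref{ext} to $\phi_0\nvdash_{\bx_0}\psi_0$. A node labelled $(\bz,\pi)$ has one immediate successor for each implication and each universal formula of $F(\bz)$ that $\pi$ does not entail:
\begin{itemize}
\item if $\pi\nvdash_\bz\eta\to\theta$, apply the lemma to $\pi\wedge\eta\nvdash_\bz\theta$;
\item if $\pi\nvdash_\bz\forall\by\,\theta$, with $\by$ chosen disjoint from $\bz$, apply it to $\pi\nvdash_{\bz\by}\theta$.
\end{itemize}
Thus, if $(\bz',\pi')$ lies above $(\bz,\pi)$, then $\bz\subseteq\bz'$ and $\pi'\vdash_{\bz'}\pi$.

The structure at $(\bz,\pi)$ consists of the terms in context $\bz$, where $s$ and $t$ are identified if $\pi\vdash_\bz s=t$. Function symbols act formally, and $R$ holds of $\bt$ if $\pi\vdash_\bz R(\bt)$. This is well defined by the equality axioms, and the inclusions of sets of terms induce the transition homomorphisms. We obtain a Kripke model of the required size. Assign to each variable of $\bz$ its own class. We claim that for every node $w$, with label $(\bz,\pi)$, and every $\chi\in F(\bz)$,
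\begin{equation}\label{truth}
w\Vdash\chi\quad\Longleftrightarrow\quad\pi\vdash_\bz\chi.
\end{equation}

We use induction on the rank of $\chi$, which substitution does not change. The atomic case is the definition, and the case of $\bigwedge$ is rule 3. The cases of $\bigvee$ and $\exists$ follow from rules 4 and 6 and primeness, since every element at $w$ is the class of a term.

Let $\chi$ be $\eta\to\theta$. If $\pi\vdash_\bz\chi$, then every $(\bz',\pi')$ at or above $w$ with $\pi'\vdash_{\bz'}\eta$ has $\pi'\vdash_{\bz'}\theta$, so $w\Vdash\chi$ by the inductive hypothesis. If $\pi\nvdash_\bz\chi$, the successor provided for $\chi$ forces $\eta$ but not $\theta$.

Let $\chi$ be $\forall\by\,\theta$. If $\pi\vdash_\bz\chi$, then every $(\bz',\pi')$ at or above $w$ has $\pi'\vdash_{\bz'}\theta[\bt/\by]$ for all terms $\bt$ in context $\bz'$, so $w\Vdash\chi$. If $\pi\nvdash_\bz\chi$, the successor provided for $\chi$ does not force $\theta$ at the classes of $\by$. This proves \eqref{truth}.

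If $\sigma\vdash_\bx\tau$ is an axiom of $\T$ and $\bt$ are terms in context $\bz$, then $\sigma[\bt/\bx]\vdash_\bz\tau[\bt/\bx]$, and both formulas lie in $F(\bz)$. By \eqref{truth}, we have a model of $\T$. Again by \eqref{truth}, its root forces $\phi_0$ but not $\psi_0$.
\end{proof}

\begin{cor}
Over the empty theory, if a sentence $\bigvee_i\phi_i$ of $\Lk$ is derivable, then so is some $\phi_i$. If a sentence $\exists\by\,\theta$ is derivable, then so is $\theta[\bt/\by]$ for some closed terms $\bt$.
\end{cor}

\begin{proof}
We use the usual gluing argument. Suppose no $\phi_i$ is derivable, and choose a countermodel for each. Place these above a new root, whose structure consists of the closed terms with all relations empty; evaluation of terms gives the transition maps. Forcing persists upwards, so the root forces no $\phi_i$. By soundness $\bigvee_i\phi_i$ is not derivable. For the second assertion, do the same with the family of all $\theta[\bt/\by]$ with $\bt$ closed.
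\end{proof}

\section{Incompleteness of the system $\E$ for uncountable $\kappa$}\label{sec:inc}

In this section $\kappa=\kappa^{<\kappa}$ is uncountable. The system $\E$ of \cite[Definition 1.1.1]{esp} consists of rules 1--7 and the following three principles.
\begin{itemize}
\item \emph{Small distributivity}: $\bigwedge_i(\phi\vee\psi_i)\vdash\phi\vee\bigwedge_i\psi_i$.
\item \emph{Transfinite transitivity}. Let $\gamma\le\kappa$, let $(\phi_f)_{f\in\gamma^{<\kappa}}$ be formulas, and let $B\subseteq\gamma^{<\kappa}$ be the set of minimal elements of a bar, so that every $b\in\gamma^\kappa$ has an initial segment in $B$. From
\[
\phi_f\vdash\bigvee_{i<\gamma}\phi_{f^\frown i}\quad(\text{all }f),\qquad
\phi_f\dashv\vdash\bigwedge_{\alpha<|f|}\phi_{f|\alpha}\quad(|f|\text{ a limit})
\]
infer $\phi_\emptyset\vdash\bigvee_{f\in B}\bigwedge_{\alpha<|f|}\phi_{f|(\alpha+1)}$. In \cite{esp} the disjuncts also carry existential quantifiers. We omit them, since our interpretations will ignore quantifiers.
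\item \emph{Dual distributivity}: the order dual of the quantifier-free rule just displayed.
\end{itemize}

By a \emph{lattice rule} we mean a schema whose premises and conclusion are sequents between expressions built from letters by $\bigwedge$ and $\bigvee$ of at most $\kappa$ arguments. It \emph{holds} in a complete lattice if every assignment to the letters that satisfies the premises, read as inequalities, satisfies the conclusion. It is \emph{sound} if it holds in the two-element lattice.

The three principles are sound lattice rules with at most $\kappa$ premises. For transitivity, if the premises and $\phi_\emptyset$ are true, one can climb a branch of true formulas, and this branch passes through $B$. The same reasoning at a single node, with witnesses chosen along the way, shows that the principles preserve Kripke validity. By Theorem \ref{main} they are therefore derived rules of our system, which thus extends $\E$.

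Both counterexamples are propositional. Given a complete Heyting algebra $H$ and values in $H$ for the propositional letters, evaluate formulas over a one-point domain: equations get the value $1$ and quantifiers are ignored. Call a sequent \emph{true in $H$} if the value of its left side is below that of its right side. Truth in $H$ is preserved by rules 1--7, whatever the size of the contexts, and by the lattice rules that hold in $H$. So if the three principles hold in $H$, everything that $\E$ derives from true sequents is true.

\subsection{A consistent theory without Kripke models}

\begin{lemma}\label{order}
There is a nontrivial complete chain $C$ of cardinality $\kappa$ in which every interval $(a,b)$ with $a<b$ contains both a strictly increasing and a strictly decreasing $\kappa$-sequence.
\end{lemma}

\begin{proof}
Order $\kappa\times[0,1)$ lexicographically, follow it by one point, and then by a reversed copy of $\kappa\times[0,1)$. This is a complete dense chain $I$ with strictly monotone $\kappa$-sequences in both directions. Let $C=I^\omega$, ordered lexicographically. Since $\kappa^{\aleph_0}=\kappa$, both $I$ and $C$ have cardinality $\kappa$. The chain $C$ is complete: the supremum $s$ of $X\subseteq C$ is given recursively by $s(n)=\sup\{x(n):x\in X,\ x|n=s|n\}$.

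If $a<b$ first differ at $n$, choose $m\in I$ with $a(n)<m<b(n)$. The sequences beginning with $(a|n)^\frown m$ lie in $(a,b)$, and they include a copy of $I$.
\end{proof}

\begin{thm}\label{chain}
There is a theory with $\kappa$ axioms which has no Kripke model, but from which $\E$ does not derive $\top\vdash\bot$. Hence \cite[Theorem 2.2.4]{esp} fails for every uncountable weakly compact $\kappa$.
\end{thm}

\begin{proof}
The chain $C$ of Lemma \ref{order} is a complete Heyting algebra. We first check that the three principles hold in it. Given $a<b$, take a strictly decreasing sequence $(r_\xi)_{\xi<\kappa}$ in $(a,b)$, and define $h:C\to2$ by
\[
h(x)=1\quad\Longleftrightarrow\quad x>r_\xi\text{ for some }\xi<\kappa.
\]
Then $h(a)=0$ and $h(b)=1$. The map $h$ preserves all joins, and by the regularity of $\kappa$ it preserves meets of fewer than $\kappa$ elements. Transfinite transitivity involves only such joins and meets. If it failed in $C$, with values $b>a$ on the left and right of its conclusion, then applying $h$ would make it fail in $2$. So it holds in $C$. Dually, increasing sequences give separating maps to $2$ that preserve all meets and joins of fewer than $\kappa$ elements. These show that dual distributivity and small distributivity hold in $C$.

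Now take a letter $p_c$ for each $c\in C$, and the theory with axioms
\[
p_c\vdash p_d\quad(c\le d),\qquad
\bigwedge_{d>c}p_d\vdash p_c,\qquad
p_c\vdash\bigvee_{d<c}p_d\qquad(c\in C).
\]
Give $p_c$ the value $c$. Since $C$ is dense, all the axioms are true in $C$, while $\top\vdash\bot$ is not. So $\E$ does not derive $\top\vdash\bot$ from them.

Suppose that $w$ is a node of a Kripke model of the theory. Let $U=\{c:w\Vdash p_c\}$ and $r=\inf U$. By the first group of axioms, every $d>r$ lies in $U$. By the second, $r\in U$. By the third, some $d<r$ lies in $U$, which is absurd.
\end{proof}

\begin{rmk}
This theory uses only $\bigwedge$ and $\bigvee$, so it also refutes the coherent completeness theorem \cite[Corollary 2.2.2]{esp}. The same chain locates an error in the proof. Consider the space of $\kappa$-complete, $\kappa$-prime filters of $C$, with basic open sets $\{P:b\in P,\ a\notin P\}$. Every filter of $C$ has the form $[r,1]$ or $(r,1]$, so the space has at most $\kappa$ points. Each nonempty basic open set has $\kappa$ points, given by the maps $h$ for $\kappa$ disjoint subintervals of $(a,b)$. The complements of the points are therefore dense open sets, any fewer than $\kappa$ of which intersect, while their total intersection is empty. This contradicts the $\kappa$-Baire category theorem of \cite[Proposition 2.1.8]{esp}.
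\end{rmk}

\subsection{Lattice rules with at most $\kappa$ premises}

One might hope to repair $\E$ by a two-sided version of its rules, still with a bar and at most $\kappa$ premises. We show that no such lattice rule suffices.

Give a poset $Q$ the topology whose open sets are the downward closed sets, and let $\mathrm{RO}(Q)$ be its complete Boolean algebra of regular open sets. Call $Q$ \emph{$\kappa$-closed} if every descending sequence of length less than $\kappa$ has a lower bound. The next lemma is the standard Rasiowa--Sikorski argument for such posets.

\begin{lemma}\label{closed}
If $Q$ is $\kappa$-closed, every sound lattice rule with at most $\kappa$ premises holds in $\mathrm{RO}(Q)$.
\end{lemma}

\begin{proof}
Suppose an assignment satisfies the premises, but gives the two sides of the conclusion values $a\nleq b$. For each join $u=\bigvee_iu_i$ occurring in the rule, the set $\neg u\cup\bigcup_iu_i$ is dense. For each meet $u=\bigwedge_iu_i$, so is $u\cup\bigcup_i\neg u_i$. There are at most $\kappa$ of these sets, so some descending $\kappa$-sequence starting in $a\wedge\neg b$ meets them all.

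Give a regular open set the truth value $1$ if it contains a term of the sequence, and $0$ otherwise. This valuation is monotone and never gives $1$ to both $u$ and $\neg u$. Hence it preserves the joins and meets occurring in the rule. It satisfies the premises and refutes the conclusion, contrary to soundness.
\end{proof}

Take letters $p_\alpha,q_\alpha$ for $\alpha<\kappa$, and write $p^1_\alpha=p_\alpha$ and $p^0_\alpha=\neg p_\alpha$. For $e\in\{0,1\}$ let $\theta_e$ be
\[
\bigwedge_{\alpha<\kappa}(q_\alpha\to p^e_\alpha)\ \wedge\
\bigwedge_{\alpha<\kappa}\,\bigvee_{\alpha<\beta<\kappa}q_\beta\ \wedge
\bigwedge_{\substack{\delta<\kappa\\ \delta\text{ limit}}}
\Bigl(\bigl(\bigwedge_{\alpha<\delta}\,\bigvee_{\alpha<\beta<\delta}q_\beta\bigr)\to q_\delta\Bigr).
\]
It says that the $q_\alpha$ describe a club (a closed unbounded subset of $\kappa$) on which $p^e_\alpha$ holds.

\begin{thm}\label{club}
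The sequent
\begin{equation}\label{clubseq}
\bigwedge_{\alpha<\kappa}(p_\alpha\vee\neg p_\alpha)\ \vdash\ \neg\theta_0\vee\neg\theta_1
\end{equation}
is valid in all Kripke models. It is not derivable in $\E$, even after adding all sound lattice rules with at most $\kappa$ premises.
\end{thm}

\begin{proof}
If a node $w$ forces neither $\neg\theta_0$ nor $\neg\theta_1$, there are nodes $w_e\ge w$ forcing $\theta_e$. The two clubs $\{\alpha:w_e\Vdash q_\alpha\}$ have a common element $\alpha$. Then $w_0\Vdash\neg p_\alpha$ and $w_1\Vdash p_\alpha$, so $w\nVdash p_\alpha\vee\neg p_\alpha$. Hence \eqref{clubseq} is valid.

Let $Q$ be the poset of functions $s:\alpha+1\to2$ with $\alpha<\kappa$, where extensions are smaller. Let $Q_e$ consist of the pairs $(s,c)$ such that $s\in Q$ and $c$ is a closed subset of $\operatorname{dom}s$ on which $s$ is constantly $e$. Put $(s',c')\le(s,c)$ if $s'\supseteq s$ and $c'\cap\operatorname{dom}s=c$. All three posets are $\kappa$-closed. In $Q_e$, take the union of a descending sequence and, if its domain is a limit ordinal $\delta$, put $s(\delta)=e$ and add $\delta$ to $c$; in $Q$ the argument is the same.

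Write $A=\mathrm{RO}(Q)$ and $A_e=\mathrm{RO}(Q_e)$. The map $(s,c)\mapsto s$ is continuous and surjective. It is also open, because $(s',c)\le(s,c)$ whenever $s'\supseteq s$. Its inverse image is therefore a complete Boolean embedding $j_e:A\to A_e$. Define
\[
H=\{(a,a_0,a_1)\in A\times A_0\times A_1:\ j_0(a)\le a_0,\ j_1(a)\le a_1\}.
\]
This set is closed under coordinatewise joins and meets. So it is a complete Heyting algebra, and by Lemma \ref{closed} all sound lattice rules with at most $\kappa$ premises hold in it. Since $H$ contains every triple $(0,a_0,a_1)$, the projections $H\to A_e$ preserve implication as well.

Let $u_\alpha\in A$ and $v_\alpha^e\in A_e$ be the regular open sets generated by $\{s:s(\alpha)=1\}$ and $\{(s,c):\alpha\in c\}$. Give $p_\alpha$ the value $(u_\alpha,j_0u_\alpha,j_1u_\alpha)$, and $q_\alpha$ the value $(0,v^0_\alpha,v^1_\alpha)$. The value of $p_\alpha$ is complemented in $H$, so the left side of \eqref{clubseq} has value $1$.

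Each of the three conjuncts of $\theta_e$ has $A_e$-coordinate $1$. For the first, $\alpha\in c$ implies $s(\alpha)=e$. For the second, any $(s,c)$ can be extended by putting an arbitrarily large ordinal into $c$. For the third, the pairs $(s,c)$ with $\delta\in\operatorname{dom}s$ are dense, and for such a pair either $\delta\in c$ or $c\cap\delta$ is bounded in $\delta$.

Thus $\neg\theta_e$ has $A_e$-coordinate $0$. As $j_e$ is injective, its $A$-coordinate is $0$ too. The right side of \eqref{clubseq} therefore has $A$-coordinate $0$, and the sequent is not true in $H$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{dvd} D. van Dalen, \emph{Logic and Structure}, 5th ed., Springer, 2013.

\bibitem{esp} C. Esp\'indola, \emph{A complete axiomatization of infinitary first-order intuitionistic logic over $\mathcal{L}_{\kappa^+,\kappa}$}, arXiv:1806.06714. Statement numbers refer to the arXiv text.

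\bibitem{esp19} C. Esp\'indola, \emph{Infinitary first-order categorical logic}, Ann. Pure Appl. Logic \textbf{170} (2019), 137--162; arXiv:1701.01301.

\bibitem{hs} A. Halko and S. Shelah, \emph{On strong measure zero subsets of ${}^\kappa2$}, Fund. Math. \textbf{170} (2001), 219--229.

\bibitem{hausdorff} F. Hausdorff, \emph{Grundz\"uge einer Theorie der geordneten Mengen}, Math. Ann. \textbf{65} (1908), 435--505.

\bibitem{karp} C. Karp, \emph{Languages with Expressions of Infinite Length}, North-Holland, 1964.

\bibitem{mt} S. Maehara and G. Takeuti, \emph{A formal system of first-order predicate calculus with infinitely long expressions}, J. Math. Soc. Japan \textbf{13} (1961), 357--370.

\bibitem{nadel} M. Nadel, \emph{Infinitary intuitionistic logic from a classical point of view}, Ann. Math. Logic \textbf{14} (1978), 159--191.

\bibitem{sv} S. Shelah and J. V\"a\"an\"anen, \emph{Stationary sets and infinitary logic}, J. Symbolic Logic \textbf{65} (2000), 1311--1320.

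\bibitem{ss} D. J. Shoesmith and T. J. Smiley, \emph{Multiple-Conclusion Logic}, Cambridge University Press, 1978.

\bibitem{takeuti} G. Takeuti, \emph{Proof Theory}, 2nd ed., North-Holland, 1987.

\end{thebibliography}

\end{document}
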